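\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Spin and density dynamics of a trapped Fermi gas with an impurity at arbitrary repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\bf
After a sudden change of their trap, a few strongly repelling fermions in one dimension oscillate at separate spin and density frequencies. For a gas with one minority atom, we remove the restrictions to strong coupling and to few atoms. We represent the trapped system exactly, for every atom number $N$ and repulsion $g$, by $N$ spinless fermions and one canonical pair. We then prove that, as $N\to\infty$ at fixed $g/\sqrt N$, the density evolves as in an ideal gas, while the impurity follows an explicit classical trajectory through the moving Fermi sea. Local equilibrium is not assumed. When a small central barrier is removed, the spin frequency has a closed form and lies below the density frequency at every repulsion.
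\end{quote}

Two-component fermions with contact interactions on a line can be solved by the Bethe ansatz \cite{gaudin,yang}. The sector with one minority atom was solved by McGuire \cite{mcguire}, and its eigenfunctions are single determinants \cite{edwards,castella}. An external trap generally destroys this solvability. Yet traps are present in the experiments that follow an impurity from the few-body to the many-body regime \cite{wenz}, and in those that resolve the different velocities of spin and density excitations \cite{senaratne}.

One way to include the trap is to expand in $1/g$. This gives a spin chain whose couplings depend on the spatial state \cite{deuretz,volosniev,levinsen,yangpu,review}. Barfknecht, Foerster and Zinner \cite{bfz} used such a chain to study the sudden removal of a barrier from a harmonic trap. Their main example was one impurity among three majority atoms. They found numerically that the cloud widths contain a density line at twice the trap frequency and a slower spin line, which dominates the motion of the impurity. Their calculation covers four and six atoms, is of first order in $1/g$, and prescribes the spatial wave function independently of the spin. They expected similar behavior in larger systems, but noted that their scheme may be hard to extend to them.

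A second approach is generalized hydrodynamics \cite{castro,bertini} with a force term \cite{doyon}. It has since been applied to spin--charge separation, trap quenches and Bloch oscillations in two-component gases \cite{scopa1,scopa2,scopa3}. It allows any coupling, but it assumes local relaxation. Moreover, a single atom carries a fraction $1/N$ of the density, so a limit law for the bulk densities would not determine its motion. For one impurity, the velocity at given rapidity is known in a uniform Fermi sea at rest \cite{gamayun}, and the trapped ground state has been treated in the local density approximation \cite{astra}. We know of no published derivation, from the Schr\"odinger equation, of the motion of the impurity through a trapped gas far from equilibrium.

This paper gives such a derivation. We first find spin and density variables that are exact at any $N$ and any repulsion, in a time-dependent trap. We then obtain their dynamics at large $N$ and identify the initial condition selected by the ground state. Finally, we apply the result to the protocol of Ref.~\cite{bfz}. All proofs are in Section~\ref{methods}.

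\section{Results}

\paragraph*{System description.}
We consider an impurity at position $y$ and $N-1$ identical fermions of the same mass. Let $g>0$ be the contact coupling in the oscillator units of a reference frequency $\omega_0$, with oscillator length $l_0$. We measure length in units of $\sqrt N\,l_0$, energy in units of $N\hbar\omega_0$ and time in units of $1/\omega_0$. With
\[
h=1/N,\qquad c=g/\sqrt N,\qquad p=-ih\partial_x,
\]
the Schr\"odinger equation is $ih\partial_t\psi=H\psi$, where $H=H_0+\mathcal V$ and
\begin{equation}
H_0=\frac{p_y^2}{2}+\sum_{j=1}^{N-1}\Big[\frac{p_j^2}{2}+hc\,\delta(x_j-y)\Big],\qquad
\mathcal V=V(y,t)+\sum_{j=1}^{N-1}V(x_j,t).
\end{equation}
All potentials in this paper are real, smooth, and bounded together with all their $x$-derivatives, and they satisfy $V''\in L^1$. They depend continuously on $t$ in each of these norms. It follows that $V'(\pm\infty)=0$ and $\int V''=0$. The class includes Gaussian optical traps, and traps of finite depth that are harmonic on an arbitrarily large interval.

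\paragraph*{Exact spin and density variables.}
Let $\mathcal F=\bigwedge^N L^2(\R)$ be the space of $N$ spinless fermions. For a one-body operator $A$, write $\M(A)=h\sum_{j=1}^N A_j$ for its average. We add one canonical pair, the spin rapidity $\lambda$ and its conjugate $s=ih\partial_\lambda$, and work on $\mathcal K=L^2(\R_\lambda)\otimes\mathcal F$. Define
\begin{equation}
r_\lambda=\frac{\sqrt c}{c/2+i(p-\lambda)},\qquad L(k)=\frac{c}{k^2+c^2/4},
\end{equation}
so that $r_\lambda^*r_\lambda=L(p-\lambda)\le 4/c$. For $-\infty\le a\le\infty$, set
\begin{equation}
d_a(\lambda)=r_\lambda^*\,\one_{x<a}\,r_\lambda,\qquad D_a=\M(d_a(\lambda)),\qquad T_a=s-D_a,\qquad \Pi_a=\one[T_a>0].
\end{equation}
We write $T_+$ for the positive part of a self-adjoint operator or of a number.

\medskip\noindent{\bf Theorem 1.} {\it For every $N\ge2$ and $c>0$ there is an isometry $W$ from the physical Hilbert space into $\mathcal K$, independent of $V$, with $WW^*=\Pi_{-\infty}-\Pi_\infty$. It maps the evolution generated by $H$ to the one generated by
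\begin{equation}\label{exact}
\widetilde H=H_F+G,\qquad H_F=N\M\big(p^2/2+V\big),\qquad G=\int V''(a,t)\,(T_a)_+\,da .
\end{equation}
Moreover,
\begin{equation}\label{dict}
\one[y>a]=W^*\Pi_aW,\qquad \|G\|\le\frac4c\,\|V''\|_{L^1},\qquad \|sW\|\le\frac4c .
\end{equation}}

The contact interaction has disappeared from Eq.~\eqref{exact}. The two sectors are coupled only through the curvature of the trap, by a bounded operator that vanishes as $1/g$. Unlike the spin chain, this description has no higher-order corrections and assumes no product form for the state.

To interpret it, picture a right-moving wave of momentum $\lambda$ that each atom delays by $hL(p-\lambda)$. Then $D_a$ is the delay accumulated to the left of $a$, and the impurity sits where this delay equals $s$. The construction combines Edwards' determinant \cite{edwards} with ideas from Wigner's time delay \cite{wigner} and the Lax--Phillips translation representation \cite{lax}.

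\paragraph*{Dynamics.}
We now let $N\to\infty$ at fixed $c$. Write $\Op(b)$ for the Weyl quantization of $b(x,k)$, and $\hat q$ for that of $q(s,\lambda)$. We say that a bounded sequence $F_N\in\mathcal K$ has {\it profile} $f$, where $f(x,k)$ is a probability density, if
\begin{equation}\label{profile}
\Big\|\Big(\M(\Op b)-\int bf\Big)F_N\Big\|\to0\qquad\text{for all } b\in C_c^\infty(\R^2).
\end{equation}
It has {\it spin measure} $\nu$ if $\langle F_N,\hat qF_N\rangle\to\int q\,d\nu$ for all test symbols $q$. A test symbol is smooth, is bounded with all derivatives, and extends continuously to $\lambda=\infty$. Thus $\nu$ lives on $\R\times(\R\cup\{\infty\})$.

Let $f_0$ be a bounded, lower semicontinuous probability density, and let $f_t$ solve
\begin{equation}\label{vlasov}
\partial_tf+k\,\partial_xf-V'\partial_kf=0 .
\end{equation}
Put
\begin{equation}
\ell_t(x,\lambda)=\int L(k-\lambda)f_t(x,k)\,dk,\qquad S_t(a,\lambda)=\int_{-\infty}^a\ell_t(x,\lambda)\,dx .
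\end{equation}
Let $\mathcal R$ be the set of points $(s,\lambda,t)$ such that $s=S_t(X,\lambda)$ for some $X$ with $\ell_t(X,\lambda)>0$. This $X$ is unique, and $\mathcal R$ describes an impurity at a point of nonzero density. On $\mathcal R$ we consider Hamilton's equations
\begin{equation}\label{ham}
\dot s=\partial_\lambda\mathcal G,\qquad\dot\lambda=-\partial_s\mathcal G,\qquad
\mathcal G=\int V''(a,t)\,\big(s-S_t(a,\lambda)\big)_+\,da .
\end{equation}
Wherever the two integrals below are continuous, these equations are equivalent to
\begin{equation}\label{traj}
\dot X=\frac{\int k\,L(k-\lambda)f_t(X,k)\,dk}{\int L(k-\lambda)f_t(X,k)\,dk},\qquad \dot\lambda=-V'(X,t).
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it Let $\psi_N(t)$ be normalized solutions such that $W\psi_N(0)$ has profile $f_0$ and spin measure $\nu_0$.
\begin{enumerate}
\item[(a)] For every $t\ge0$, $W\psi_N(t)$ has profile $f_t$. The total density divided by $N$ converges weakly to $\int f_t\,dk$.
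\item[(b)] Equations~\eqref{ham} have unique solutions in $\mathcal R$. If $\{f_0>0\}$ is connected, every solution that starts in $\mathcal R$ stays there for all times.
\item[(c)] Suppose that $\nu_0$-almost every trajectory lies in $\mathcal R$ during $[0,t]$. Then the spin measure of $W\psi_N(t)$ is the image of $\nu_0$ under the flow. The impurity density $\rho_\downarrow(x,t)$ converges weakly to the resulting distribution of $X(t)$.
\end{enumerate}}

Equations~\eqref{traj} are the characteristics that generalized hydrodynamics suggests for a single spin excitation \cite{doyon,scopa2}. In a Fermi sea at rest, the velocity is that of Ref.~\cite{gamayun}. The classical variable $s$ is analogous to the free coordinate of Ref.~\cite{dsy}. Theorem~2 shows that the quantum dynamics follows these curves. It remains valid after the Fermi contour folds over, when the velocity in Eq.~\eqref{traj} need not be Lipschitz.

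\paragraph*{Quench from the ground state.}
Suppose the gas is prepared in a potential $V_0$, which is replaced by $V$ at $t=0$. Fix $\mu$ so that the Fermi sea $\Omega_0=\{k^2/2+V_0(x)<\mu\}$ has area $2\pi$. We assume that $\mu<\liminf_{|x|\to\infty}V_0$ and that $V_0$ has finitely many global minima $a_j$. The hypotheses of Theorem~2 can then be verified.

\medskip\noindent{\bf Theorem 3.} {\it Let $\psi_N(0)$ be a ground state in $V_0$, or any normalized state whose energy exceeds the infimum by $o(1)$. Then $W\psi_N(0)$ has profile $f_0=\one_{\Omega_0}/2\pi$. Let $X_j(t)$ be the trajectory that starts from $X=a_j$, $\lambda=0$. As long as these trajectories stay in $\mathcal R$, and hence for all $t$ if $\Omega_0$ is connected,
\begin{equation}
\rho_\downarrow(x,t)-\sum_j w_j^N\,\delta\big(x-X_j(t)\big)\to0\qquad\text{weakly}.
\end{equation}
Here $w_j^N$ is the initial probability of finding the impurity in a small fixed neighborhood of $a_j$, and $\sum_jw_j^N\to1$.}

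\medskip
The quench need not be weak or slow. At any repulsion, the $N$-body problem reduces in the limit to free transport and two ordinary differential equations.

\paragraph*{Barrier removal.}
The protocol of Ref.~\cite{bfz}, with the barrier scaled with the cloud, is
\begin{equation}
V_0=x^2/2+Ue^{-x^2/\sigma^2},\qquad V=x^2/2\qquad (|x|\le R),
\end{equation}
with $U>0$. We take $R^2/2>1+U$ and continue both potentials within our class, keeping $V_0\ge R^2/2$ for $|x|>R$. The limiting cloud never reaches this outer region. Squared widths are understood with $x^2$ cut off there.

The Fermi sea rotates rigidly in phase space. The limiting squared width of the total density therefore oscillates at $2\omega_0$ only, for every coupling.

The impurity behaves differently. If $2U\le\sigma^2$, it stays at the center, and its width has no oscillation on the scale of the cloud. If $2U>\sigma^2$, it starts at $\pm x_0$, with $x_0^2=\sigma^2\ln(2U/\sigma^2)$, and its limiting squared width is $X(t)^2$. This holds for all times when $U<1$. For $\sigma\to0$ at fixed $U/\sigma^2>1/2$ we obtain, on bounded time intervals,
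\begin{equation}\label{width}
\lim_{N\to\infty}\langle x_\downarrow^2(t)\rangle=\frac{x_0^2}{2}\big(1+\cos2\omega_st\big)+O(\sigma^3),
\end{equation}
where
\begin{equation}\label{freq}
\frac{\omega_s^2}{\omega_0^2}=1-\frac{\sin2\gamma}{2\gamma},\qquad \tan\gamma=\frac{2\sqrt{2N}}{g},\qquad 0<\gamma<\frac\pi2 .
\end{equation}
The spin line $2\omega_s$ lies strictly below the density line $2\omega_0$. It decreases monotonically with $g$, and $\omega_s\simeq4\omega_0\sqrt{N/3}/g$ for $g\gg\sqrt N$. The two lines are thus separate at every repulsion, and their distance is set by $g/\sqrt N$.

Equation~\eqref{freq} agrees with the phenomenological quasiparticle picture of Ref.~\cite{lobo} when McGuire's energy and effective mass are inserted. Here it follows from the many-body evolution.

\section{Discussion}
For a Fermi gas with one impurity, the separate spin and density signals found numerically in Ref.~\cite{bfz} persist in the many-body limit and at all repulsive couplings. Equation~\eqref{exact} explains why. The coupling $G$ is of order one while the energy of the spinless fermions is of order $N$. It is too weak to change the density profile in a finite time, but it generates the entire motion of the spin variable. The frequency~\eqref{freq} could be tested by imaging the minority atom while $g$ is tuned.

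The results have definite limits. Theorem~1 is exact for few atoms, but Theorems~2 and~3 are limits at fixed time, without a convergence rate. They do not predict line positions at $N=4$ or damping at times that grow with $N$. The traps have finite depth. If the Fermi sea is disconnected, a trajectory is followed only until it meets a point of zero density. Attractive interactions are not covered, and neither are mixtures with several minority atoms, including the SU(3) and SU(4) cases of Ref.~\cite{bfz}.

\section{Methods}\label{methods}

\paragraph*{Details of the exact representation.}
We prove Theorem~1 in six steps.

\medskip\noindent{\it 1. One-body scattering.}
For $\varphi\in L^2(\R)$ put $\chi=r_\lambda\varphi$ and $\eta=\varphi-\sqrt c\,\chi$. Then $\chi\in H^1$ solves $h\chi'+(c/2-i\lambda)\chi=\sqrt c\,\varphi$. Let tildes denote a second such set, with parameter $\tilde\lambda$. Substitution gives
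\begin{equation}\label{flux}
h(\bar\chi\tilde\chi)'+\bar\eta\tilde\eta-\bar\varphi\tilde\varphi=i(\tilde\lambda-\lambda)\bar\chi\tilde\chi .
\end{equation}
Define $\theta_a(\lambda):L^2\to L^2\oplus\mathbb C$ by
\[
\theta_a(\lambda)\varphi=\big(\one_{x<a}\,\eta+\one_{x>a}\,\varphi,\ \sqrt h\,\chi(a)\big).
\]
Integrating Eq.~\eqref{flux} up to $a$ yields
\begin{equation}\label{gram}
\theta_a(\lambda)^*\theta_a(\tilde\lambda)=1+i(\tilde\lambda-\lambda)\,r_\lambda^*\one_{x<a}r_{\tilde\lambda}.
\end{equation}
So $\theta_a$ is an isometry. It is also onto. Given $\eta$ on $x<a$ and $\chi(a)$, solve $h\chi'-(c/2+i\lambda)\chi=\sqrt c\,\eta$ leftwards from $a$. The solution is in $H^1(-\infty,a)$, and we take $\varphi=\eta+\sqrt c\,\chi$ there. As $a\to-\infty$ and $a\to\infty$, $\theta_a$ converges strongly to the unitaries $\theta_{-\infty}=1$ and $\theta_\infty=1-\sqrt c\,r_\lambda$ of $L^2$.

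\medskip\noindent{\it 2. Determinants.}
Let $\Theta_a(\lambda)=\bigwedge^N\theta_a(\lambda)$. For finite $a$ it maps $\mathcal F$ unitarily onto $\mathcal F\oplus\bigwedge^{N-1}L^2$. Differentiating Eq.~\eqref{gram} gives $\partial_\lambda\theta_a=i\theta_ad_a$, so
\begin{equation}\label{delay}
ih\,\partial_\lambda\Theta_a=-\Theta_aD_a,\qquad T_a=\Theta_a^*\,s\,\Theta_a .
\end{equation}
Call the second component of $\Theta_y$ $E_y(\lambda)$. It is Edwards' wave function,
\begin{equation}\label{edw}
(E_y(\lambda)\Phi)(x_1,\dots,x_{N-1})=\Big[r_\lambda(p_y)\prod_{j:\,x_j<y}\theta_\infty(p_j)\Big]\Phi(y,x_1,\dots,x_{N-1}).
\end{equation}

For Slater determinants $\Phi,\tilde\Phi$ we have $\langle\Theta_y(\lambda)\Phi,\Theta_y(\tilde\lambda)\tilde\Phi\rangle=\det\Gamma$, where $\Gamma_{jl}=\langle\theta_y(\lambda)\varphi_j,\theta_y(\tilde\lambda)\tilde\varphi_l\rangle$. Write $\Gamma=\Gamma^0+h\Gamma^1$, with the rank-one matrix $\Gamma^1_{jl}=\bar\chi_j(y)\tilde\chi_l(y)$. The function $\tau\mapsto\det(\Gamma^0+\tau\Gamma^1)$ is affine. Since $\det\Gamma^0$ is the overlap of the first components, its slope is $h^{-1}\langle E_y(\lambda)\Phi,E_y(\tilde\lambda)\tilde\Phi\rangle$. By Eq.~\eqref{gram}, $\partial_y\Gamma=i(\tilde\lambda-\lambda)\Gamma^1$. Hence, for finite $a<b$,
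\begin{equation}\label{cd}
\Theta_b(\lambda)^*\Theta_b(\tilde\lambda)-\Theta_a(\lambda)^*\Theta_a(\tilde\lambda)=\frac ih(\tilde\lambda-\lambda)\int_a^bE_y(\lambda)^*E_y(\tilde\lambda)\,dy .
\end{equation}

\medskip\noindent{\it 3. Position of the impurity.}
For $F\in\mathcal K$ continuous and compactly supported in $\lambda$, set
\[
(JF)(y)=(2\pi h)^{-1/2}\int E_y(\lambda)F(\lambda)\,d\lambda .
\]
The operator $e^{-\epsilon s}\one[s>0]$ has kernel $(2\pi h)^{-1}[\epsilon-i(\tilde\lambda-\lambda)/h]^{-1}$. Multiply Eq.~\eqref{cd} by this kernel, take the expectation in $F$, and let $\epsilon\to0$. Dominated convergence and Eq.~\eqref{delay} give
\begin{equation}\label{pos}
J^*\one[a<y<b]\,J=\Pi_a-\Pi_b .
\end{equation}
By strong convergence of $\Theta_a$, this extends to infinite $a$ and $b$. The projections $\Pi_a$ therefore decrease with $a$, and $J$ extends to a partial isometry with $J^*J=\Pi_{-\infty}-\Pi_\infty$. Equation~\eqref{pos} also gives $\one[y>b]J(1-\Pi_b)=0$ and $\one[y<b]J\Pi_b=0$. Thus
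\begin{equation}\label{inter}
\one[y>b]\,J=J\,\Pi_b .
\end{equation}

Multiplication by $e^{i\tau\lambda/h}$ shifts $s$ and commutes with $D_a$. So $\Pi_a\le\Pi_{-\infty}$ implies $\one[T_a>\tau]\le\one[s>\tau]$ for all real $\tau$. Integrating the difference over $\tau>0$, and comparing with its integral over all $\tau$, we find
\begin{equation}\label{bound}
0\le s_+-(T_a)_+\le s-T_a=D_a\le4/c .
\end{equation}
Since $\int V''=0$, this proves the bound on $G$. If $F=J^*JF$, then $F=\one[s>0]F$ and $(T_\infty)_+F=0$. Equation~\eqref{bound} then gives $\|sF\|\le(4/c)\|F\|$.

\medskip\noindent{\it 4. Kinetic and interaction energy.}
Let $\Phi$ be an antisymmetric Schwartz function, and call the function~\eqref{edw} $\Psi$. In each ordering sector, $\Psi$ is a Fourier multiplier applied to $\Phi$, and this multiplier commutes with the Laplacian. Near a plane $x_j=y$,
\[
\Psi=\Big[h\partial_j-i\lambda+\frac c2\operatorname{sgn}(x_j-y)\Big]\Xi .
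\]
Here $\Xi$ is obtained from $c^{-1/2}r_\lambda(p_y)r_\lambda(p_j)\Phi$ by applying the multipliers in the other variables. It is smooth and odd under $x_j\leftrightarrow y$. On the plane, therefore, $\Xi=0$ and $\partial_y\Xi=-\partial_j\Xi$. So $\Psi$ is continuous, with value $h\partial_j\Xi$, and $(\partial_j-\partial_y)\Psi$ jumps by $2c\,\partial_j\Xi=(2c/h)\Psi$. This is the boundary condition of $H_0$.

Consequently $H_0JF=J\,N\M(p^2/2)F$ whenever $F$ is a finite sum of products of such $\Phi$ with functions in $C_c^\infty(\R_\lambda)$. These vectors form a core, so $J$ intertwines the two unitary groups.

\medskip\noindent{\it 5. The trap.}
Set $\tilde\lambda=\lambda$ in Eq.~\eqref{flux}, multiply by $V$, and integrate by parts up to $y$. This gives
\[
\theta_y^*\big(V\oplus V(y)\big)\theta_y=V+h\,r_\lambda^*V'\one_{x<y}r_\lambda=V+h\int_{-\infty}^yV''(b)(d_y-d_b)\,db .
\]
Summing over particles and taking the second component,
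\[
\mathcal V E_y=E_y\Big[N\M(V)+\int_{-\infty}^yV''(b)(D_y-D_b)\,db\Big].
\]
For $F$ smooth and compactly supported in $\lambda$, Eq.~\eqref{delay} and an integration by parts give $\int E_yD_yF\,d\lambda=\int E_y\,sF\,d\lambda$. Using Eq.~\eqref{inter}, we obtain
\begin{equation}\label{pot}
\mathcal VJ=J\,N\M(V)+\int V''(b)\,\one[y>b]\,JT_b\,db=J\big(N\M(V)+G\big).
\end{equation}

\medskip\noindent{\it 6. Completeness.}
The projection $JJ^*$ commutes with $H_0$, with every $\one[y>b]$, and with every $\mathcal V$. Identify the physical space with $L^2(\mathcal O)$, where $\mathcal O=\R\times\{x_1<\dots<x_{N-1}\}$. Countably many of the functions $\one[y>b]$ and $\mathcal V$ separate the points of $\mathcal O$. They therefore generate the algebra of all multiplication operators, which is maximal abelian. So $JJ^*$ is multiplication by an indicator function.

It also preserves the form domain $H_0^1(\mathcal O)$. The indicator is thus locally in $H^1$, and hence constant on the connected set $\mathcal O$. Since $J\ne0$, we have $JJ^*=1$. Put $W=J^*$. The adjoints of the relations in steps 4 and 5, inserted in the Dyson series, show that $W$ intertwines the evolutions. This proves Theorem~1.

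\paragraph*{Semiclassical tools.}
We use three standard facts \cite{zworski,dimassi}.
\begin{itemize}
\item For symbols bounded with all derivatives, $\Op(b)\Op(b')=\Op(bb')+O(h)$ and $\limsup\|\Op b\|\le\sup|b|$. If $b\ge0$, then $\Op b\ge-Ch$.
\item If $b_t\in C_c^\infty$ solves Eq.~\eqref{vlasov}, then $\partial_t\Op b_t+(i/h)[p^2/2+V,\Op b_t]=O(h)$ in norm.
\item (Weyl's law.) For $E<\liminf_{|x|\to\infty}V_0$, and for $b\in C_c^\infty$ or $b=1$,
\[
h\operatorname{tr}\big(\one[p^2/2+V_0\le E]\Op b\big)\to\frac1{2\pi}\int_{k^2/2+V_0\le E}b .
\]
\end{itemize}
By the first fact and a diagonal argument, any sequence with $\|F_N\|$ and $\|sF_N\|$ bounded has a spin measure $\nu$ along a subsequence, with no loss of mass. For a test symbol $q$, the sequence $\hat qF_N$ obeys the same kind of bounds and has spin measure $|q|^2\nu$. It has the same profile as $F_N$, because $\hat q$ commutes with $\M(\Op b)$.

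We also use the elementary relations
\begin{equation}\label{elem}
[\M(Z),\M(Z')]=h\M([Z,Z']),\qquad \|\M(Z)F\|^2\le\langle F,\M(Z^*Z)F\rangle ,
\end{equation}
and $\|\M(Z)\|\le\min(\|Z\|,h\|Z\|_{\rm tr})$. The trace-norm bound is the Pauli principle.

The first lemma handles the kink of the function $T_+$.

\medskip\noindent{\bf Lemma 1.} {\it Let $T$ be self-adjoint and $\Pi=\one[T>0]$. Suppose that $B$, $B_1=[T,B]$ and $B_2=[T,B_1]$ are bounded, and that $B$ and $B_1$ preserve the domain of $T$. Then $[T_+,B]=\Pi B_1+\mathcal E$, where for all $\epsilon>0$ and $\delta\ge0$}
\[
\big\|\mathcal E\,\one[|T|\ge\delta]\big\|\le2\,\frac{\epsilon^2\|B\|+2\epsilon\|B_1\|+\|B_2\|}{\epsilon+\delta/2}.
\]

\noindent{\it Proof.} We have $\mathcal E=(\Pi B\Pi^\perp-\Pi^\perp B\Pi)T$. Let $Z$ be either of the two blocks. On it, the map $\mathcal AZ=|T|Z+Z|T|$ equals $\pm[T,Z]$. So the norm of $Y=(\epsilon+\mathcal A)^2Z$ is at most the numerator above, and
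\[
Z=\int_0^\infty\tau e^{-\epsilon\tau}\,e^{-\tau|T|}Ye^{-\tau|T|}\,d\tau .
\]
Multiply on the right by $T\one[|T|\ge\delta]$, and use $\tau ue^{-\tau u}\le e^{-\tau\delta/2}$ for $u\ge\delta$. \hfill$\square$

\medskip
The second lemma replaces the delay operator by its classical value.

\medskip\noindent{\bf Lemma 2.} {\it Let $\|F_N\|$ and $\|sF_N\|$ be bounded. Suppose $F_N$ has profile $f$ and spin measure $\nu$, and let $S$ be built from $f$. Then for $-\infty<a\le\infty$,
\begin{equation}\label{lln}
\|(D_a-S(a,\lambda))F_N\|\to0,\qquad\|(\partial_\lambda D_a-\partial_\lambda S(a,\lambda))F_N\|\to0 .
\end{equation}
For every test symbol $q$ and every continuous $\zeta$ of at most linear growth,}
\begin{equation}\label{func}
\langle F_N,\zeta(T_a)\hat qF_N\rangle\to\int\zeta\big(s-S(a,\lambda)\big)\,q\,d\nu .
\end{equation}

\noindent{\it Proof.} First, Eq.~\eqref{profile} extends to all symbols $b$ bounded with all derivatives. Indeed, for a cutoff $\kappa\in C_c^\infty$, Eq.~\eqref{elem} bounds the squared contribution of $b(1-\kappa)$ by $C\int(1-\kappa)^2f+o(1)$. This can be made small because $f$ has mass one.

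Next fix $\lambda$. Approximate $\one_{x<a}$ by a smooth step $w$, with error at most a narrow smooth bump $u$. Then $r_\lambda^*wr_\lambda=\Op(wL(k-\lambda))+O(h)$. The remainder $Z$ obeys $Z^*Z\le Cr_\lambda^*u^2r_\lambda$, so its contribution is small by Eq.~\eqref{elem}. The derivative is treated in the same way, using $|\partial_\lambda r_\lambda|\le(2/c)|r_\lambda|$. This proves Eq.~\eqref{lln} with $\lambda$ replaced by a fixed number.

All the quantities are Lipschitz in $\lambda$, uniformly in $N$. A finite partition therefore covers the range $|\lambda|\le m$. For $|\lambda|>m$, both $Z=d_a$ and $Z=\partial_\lambda d_a$ satisfy
\[
Z^*Z\le CL(p-\lambda)\le C'\big(m^{-2}+\one[|p|>m/2]\big).
\]
Their contribution is small for large $m$, and so are $S$ and $\partial_\lambda S$. This proves Eq.~\eqref{lln}.

For nonreal $z$, the function $q_z=(s-S(a,\lambda)-z)^{-1}$ is a test symbol, and
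\[
(T_a-z)\hat q_z=1+O(h)-(D_a-S)\hat q_z .
\]
Applying Eq.~\eqref{lln} to $\hat q_zF_N$ gives $\|((T_a-z)^{-1}-\hat q_z)F_N\|\to0$. So Eq.~\eqref{func} holds for resolvents, whose span is dense in $C_0(\R)$. The bounds on $\|T_aF_N\|$ and $\|T_a\hat qF_N\|$ extend it to functions of linear growth. \hfill$\square$

\paragraph*{Details of the density dynamics.}
We prove Theorem~2(a). Call a one-body operator {\it small} if it equals $Z_1+Z_2$ with $\|Z_1\|+h\|Z_2\|_{\rm tr}=O(h)$. Its average $\M$ is then $O(h)$, and its products with bounded operators are small.

Take $A=e^{i(\alpha x+\beta p)}$. Its commutators with $r_\lambda$, $\partial_\lambda r_\lambda$ and their adjoints are $O(h|\alpha|)$. Also $[\one_{x<a},A]=\pm\one_IA$ for an interval $I$ of length $h|\beta|$, and
\[
\|\one_Ir_\lambda\|_{\rm HS}^2=\frac{|I|}{2\pi h}\int L=|\beta| .
\]
The same bound holds for $\partial_\lambda r_\lambda$, up to a constant. A product of two Hilbert--Schmidt operators is trace class. Hence $[d_a,A]$ and $[\partial_\lambda d_a,A]$ are small, uniformly in $a$ and $\lambda$, with constant $C(|\alpha|+|\beta|)$. By Fourier superposition they are small for $A=\Op b$, $b\in C_c^\infty$.

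For $B=\M(A)$ and $T=T_a$, Eq.~\eqref{elem} now gives
\[
B_1=-h\M([d_a,A])=O(h^2),\qquad B_2=ih\,\partial_\lambda B_1+h^2\M([d_a,[d_a,A]])=O(h^3).
\]
Lemma~1 with $\epsilon=h^{3/2}$ and $\delta=0$ yields $\|[G,\M(\Op b)]\|=O(h^{3/2})$.

Let $b_t$ solve Eq.~\eqref{vlasov}. The Heisenberg derivative of $\M(\Op b_t)$ under $\widetilde H$ is then $O(h^{1/2})$ in norm. Since $\int b_tf_t$ is constant, Eq.~\eqref{profile} propagates in time. Finally, apply Eq.~\eqref{pot} with a test function $u$ in place of $V$. It shows that the physical average of $u$ over all $N$ atoms equals $W^*\M(u)W+O(h)$. This gives the statement about the density.

\paragraph*{Details of the classical flow.}
We prove Theorem~2(b). By Fatou's lemma, $\ell_t(x,\lambda)$ is jointly lower semicontinuous. It is thus bounded below by a positive constant near any point where it is positive. The functions $S$ and $\partial_\lambda S$ are continuous, bounded and Lipschitz in $\lambda$. It follows that $\mathcal R$ is open, and that $X(s,\lambda,t)$ is continuous and locally Lipschitz in $(s,\lambda)$. The vector field of Eq.~\eqref{ham} is
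\begin{equation}\label{field}
\mathbf v=(\dot s,\dot\lambda)=\Big(-\int_{-\infty}^XV''(a)\,\partial_\lambda S(a,\lambda)\,da,\ -V'(X)\Big).
\end{equation}
It has the same regularity, so solutions are unique.

An integration by parts in Eq.~\eqref{field}, and the transport equation~\eqref{vlasov}, give
\begin{align*}
\dot s&=\int_{-\infty}^X\big[V'(x)-V'(X)\big]\,\partial_\lambda\ell\,dx,\\
\partial_tS(a,\lambda)&=-\int kL(k-\lambda)f_t(a,k)\,dk+\int_{-\infty}^aV'\,\partial_\lambda\ell\,dx .
\end{align*}
The second identity holds in distributions, and pointwise where its terms are continuous. Differentiating $s=S_t(X,\lambda)$ then gives Eq.~\eqref{traj}.

If $\{f_0>0\}$ is connected, the density is positive exactly on an interval at each time. Then $\mathcal R=\{0<s<S_t(\infty,\lambda)\}$. The derivative of $\bar s=S_t(\infty,\lambda)-s$ is given by the same integrand as $\dot s$, integrated over $x>X$. Since $|\partial_\lambda\ell|\le2\ell/c$, we get $|\dot s|\le Cs$ and $|\dot{\bar s}|\le C\bar s$. Also $|\dot\lambda|\le C$. No trajectory can therefore leave $\mathcal R$ in finite time.

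\paragraph*{Details of the spin dynamics.}
We prove Theorem~2(c). Write $F=W\psi_N(t)$. By Theorems~1 and~2(a), it has profile $f_t$ and $\|sF\|\le4/c$. Let $q_t$ be real, smooth in $(s,\lambda)$, continuously differentiable in $t$, and supported in a compact subset of $\mathcal R$. Put $Q=\hat q_t$ and $m_N(t)=\|QF\|^2$. As $Q$ commutes with $H_F$,
\begin{equation}\label{mdot}
\dot m_N=\langle F,\partial_t(Q^2)F\rangle+2\operatorname{Re}\int V''(a,t)\,\Big\langle F,\frac ih[(T_a)_+,Q]\,QF\Big\rangle\,da .
\end{equation}

For $O=e^{i(\alpha s+\beta\lambda)}$ we have exactly
\[
[T_a,O]=\Delta\,O,\qquad\Delta=-h\beta-D_a(\lambda)+D_a(\lambda-h\alpha).
\]
Here $\Delta$ is of order $h$, and $[T_a,\Delta]$ is of order $h^2$ by Eq.~\eqref{elem}. Fourier superposition gives, for $B=Q$ and uniformly in $a$,
\[
B_1=ih\big(\widehat{\partial_\lambda q}+\partial_\lambda D_a\,\widehat{\partial_sq}\big)+O(h^2),\qquad B_2=O(h^2).
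\]
Lemma~1 with $\epsilon=h$ shows that the expectation inside the integral in Eq.~\eqref{mdot} is uniformly bounded. It also gives
\begin{equation}\label{err}
h^{-1}\|\mathcal E\,QF\|\le C\,\big\|\one[|T_a|<\delta]\,QF\big\|+Ch/\delta .
\end{equation}

Fix $t$, and take any subsequence along which $F$ has a spin measure $\nu$. By Eq.~\eqref{lln},
\[
\frac ihB_1QF=-\hat uF+o(1),\qquad u=q\,\big(\partial_\lambda q+\partial_\lambda S_t(a,\lambda)\,\partial_sq\big).
\]
Inside $\mathcal R$, the curves $s=S_t(a,\lambda)$ for different $a$ are disjoint. All but countably many of them therefore have zero mass for $q^2\nu$. For such $a$, apply Eq.~\eqref{func} to the sequences $QF$ and $\hat uF$. It shows that their components in $|T_a|<\delta$ vanish when first $N\to\infty$ and then $\delta\to0$. So the error~\eqref{err} disappears, and $\Pi_a$ may be replaced by a continuous step function of $T_a$. One more use of Eq.~\eqref{func} gives
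\[
\Big\langle F,\frac ih[(T_a)_+,Q]\,QF\Big\rangle\to-\int\one[s>S_t(a,\lambda)]\,u\,d\nu .
\]
By dominated convergence in $a$ and Eq.~\eqref{field},
\begin{equation}\label{liou}
\dot m_N(t)\to\int(\partial_t+\mathbf v\cdot\nabla)\,q_t^2\,d\nu
\end{equation}
along the subsequence.

Now let $\mathcal C$ be a compact set of initial points whose trajectories lie in $\mathcal R$ during $[0,t_1]$, and let $\mathcal C_t$ be its image under the flow. Let $K$ be a Lipschitz constant for $\mathbf v$ near these trajectories. For small $\varrho$, choose a finite $\varrho$-net $\{z_j\}$ of $\mathcal C$. With $z=(s,\lambda)$, set
\[
q_t(z)=\kappa_1\Big(\sum_j\kappa_2\big(e^{-2Kt}|z-z_j(t)|^2/\varrho^2\big)\Big).
\]
Here $\kappa_1$ is smooth and nondecreasing, with $\kappa_1(0)=0$ and $\kappa_1=1$ on $[1,\infty)$. The function $\kappa_2$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ beyond $4$.

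Then $q_0=1$ on $\mathcal C$, and $(\partial_t+\mathbf v\cdot\nabla)q_t^2\ge0$. Since the subsequence in Eq.~\eqref{liou} was arbitrary, $\liminf\dot m_N(t)\ge0$ for each $t$. Fatou's lemma gives $\liminf m_N(t_1)\ge\nu_0(\mathcal C)$. Letting $\varrho\to0$, every subsequential spin measure $\nu_{t_1}$ satisfies $\nu_{t_1}(\mathcal C_{t_1})\ge\nu_0(\mathcal C)$. By inner regularity, $\nu_{t_1}$ dominates the image of $\nu_0$. Both are probability measures, so they are equal.

Finally, by Eqs.~\eqref{dict} and~\eqref{func}, the probability that $y>a$ tends to
\[
\nu_{t_1}\{s>S_{t_1}(a,\lambda)\}=\nu_{t_1}\{X>a\}
\]
for all but countably many $a$. This completes the proof of Theorem~2.

\paragraph*{Details of the initial state.}
We prove Theorem~3. In this paragraph $H$, $H_F$, $G$ and $\mathcal G$ are built from $V_0$, and $f_0=\one_{\Omega_0}/2\pi$. Let $e_n$ be the one-body levels, $P$ the projection on the lowest $N$ of them, and $E_F=\sum_{n\le N}e_n$. By Weyl's law, these exist for large $N$ and $e_N\to\mu$.

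We first show that unit vectors with $\langle H_F\rangle\le E_F+C$ have profile $f_0$. The operator $\mathcal N=N\M(P^\perp)$ counts holes in the Fermi sea, so for $\delta>0$
\[
H_F-E_F\ge\delta\,\big(\mathcal N-\#\{n\le N:e_n>e_N-\delta\}\big).
\]
Weyl's law, followed by $\delta\to0$, gives $h\langle\mathcal N\rangle\to0$. For self-adjoint $A=\Op b$, write
\[
\M(A)-h\operatorname{tr}PA=\big[\M(PAP)-h\operatorname{tr}PA\big]+\M(AP^\perp)+\M(PAP^\perp)^* .
\]
The bracket is a one-body operator on the holes, bounded by $\|A\|h\mathcal N$. The second term is controlled by Eq.~\eqref{elem}. So is the third, since $\|\M(Z)^*F\|^2=\|\M(Z)F\|^2+O(h)$. All three therefore vanish on our vectors as $N\to\infty$. As $h\operatorname{tr}PA\to\int bf_0$, the profile is $f_0$.

Next we minimize $\mathcal G$. For $0<s<S_0(\infty,\lambda)$, write $s=S_0(X,\lambda)$. Then
\begin{equation}\label{disp}
\mathcal G=\int_{-\infty}^XV_0'\,\ell_0\,dx=-\frac1{2\pi}\int L(k-\lambda)\,\big(\mu-V_0(X)-k^2/2\big)_+\,dk .
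\end{equation}
The second equality follows by differentiating in $X$. For all other $s$, and at $\lambda=\infty$, we have $\mathcal G=0$. The last integral convolves two even functions that decrease away from zero, one of them strictly. So the minimum $\mathcal G_*<0$ is attained exactly at $\lambda=0$, $X=a_j$. Its value corresponds to McGuire's energy at the peak density, as used in Ref.~\cite{astra}.

For an upper bound on the energy, take the Fermi sea times a coherent state centered at $(s,\lambda)=(S_0(a_1,0),0)$. By Lemma~2, its energy under $\widetilde H$ is $E_F+\mathcal G_*+o(1)$. Since $0<S_0(a_1,0)<S_0(\infty,0)$, the same lemma shows that its component outside the range of $W$ tends to zero. The projection $WW^*$ commutes with $\widetilde H$, and $\widetilde H-E_F\ge-\|G\|$. Discarding that component therefore raises the energy by at most $o(1)$, and
\[
\inf\operatorname{spec}H\le E_F+\mathcal G_*+o(1).
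\]

For $F=W\psi_N(0)$, this gives $\langle H_F\rangle\le E_F+C$, so $F$ has profile $f_0$. Because $H_F\ge E_F$, it also gives $\langle G\rangle\le\mathcal G_*+o(1)$. By Eq.~\eqref{func}, every subsequential spin measure obeys $\int\mathcal G\,d\nu_0\le\mathcal G_*$. It is therefore concentrated on the minimizers, which lie in $\mathcal R$. Theorem~2(c) at $t=0$ identifies the masses of these points with the limits of $w_j^N$. At later times it gives the claimed convergence along that subsequence. Since the subsequence was arbitrary, Theorem~3 follows.

\paragraph*{Details of the barrier protocol.}
From $x^2/2\le V_0\le x^2/2+U$ on $[-R,R]$ we get $1\le\mu\le1+U$. So $\Omega_0$ lies in the disk of radius $\sqrt{2(1+U)}<R$ and rotates rigidly. For $U<1$ it is connected and contains the disk of radius $\sqrt{2(1-U)}$. By analyticity, its boundary meets each straight line in finitely many points. The integrals in Eq.~\eqref{traj} are therefore continuous, and that form of the equations applies.

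The limiting squared width of the total density is $\langle x^2\rangle_0\cos^2t+\langle k^2\rangle_0\sin^2t$. Its oscillation amplitude is nonzero, since $\langle k^2\rangle_0=\langle xV_0'\rangle_0<\langle x^2\rangle_0$.

The profile is symmetric under $(x,k)\to(-x,-k)$. So $X=\lambda=0$ is a solution, which settles the case $2U\le\sigma^2$, where $V_0$ has its only minimum at the origin. For $2U>\sigma^2$ the minima are $\pm x_0$, and the two trajectories are mirror images.

For small $\sigma$ we have $U=O(\sigma^2)$. The two disks then show that, near $X=\lambda=0$, the velocity differs by $O(\sigma^2)$ from its value in the unperturbed sea. With $k_F=\sqrt{2-X^2}$, that value is
\[
\lambda+\frac{\int_{-k_F}^{k_F}(k-\lambda)L(k-\lambda)\,dk}{\int_{-k_F}^{k_F}L(k-\lambda)\,dk}
=\lambda\Big[1-\frac{2\sqrt2\,L(\sqrt2)}{4\arctan(2\sqrt2/c)}\Big]+O\big(|\lambda|(\lambda^2+X^2)\big).
\]
For $\tan\gamma=2\sqrt2/c$ we have $2\sqrt2\,L(\sqrt2)=2\sin2\gamma$. The bracket is thus $\omega_s^2$ of Eq.~\eqref{freq}, in units of $\omega_0^2$. While $X$ and $\lambda$ are $O(\sigma)$, the equations read
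\[
\dot X=\omega_s^2\lambda+O(\sigma^2),\qquad\dot\lambda=-X .
\]
Gronwall's inequality gives $X(t)=\pm x_0\cos\omega_st+O(\sigma^2)$ on bounded intervals. Squaring proves Eq.~\eqref{width}.

\begin{thebibliography}{99}
\bibitem{gaudin} Gaudin, M. {\it Phys. Lett. A} {\bf 24}, 55 (1967).
\bibitem{yang} Yang, C. N. {\it Phys. Rev. Lett.} {\bf 19}, 1312 (1967).
\bibitem{mcguire} McGuire, J. B. {\it J. Math. Phys.} {\bf 6}, 432 (1965).
\bibitem{edwards} Edwards, D. M. {\it Prog. Theor. Phys. Suppl.} {\bf 101}, 453 (1990).
\bibitem{castella} Castella, H. \& Zotos, X. {\it Phys. Rev. B} {\bf 47}, 16186 (1993).
\bibitem{wenz} Wenz, A. N. {\it et al.} {\it Science} {\bf 342}, 457 (2013).
\bibitem{senaratne} Senaratne, R. {\it et al.} {\it Science} {\bf 376}, 1305 (2022).
\bibitem{deuretz} Deuretzbacher, F., Becker, D., Bjerlin, J., Reimann, S. M. \& Santos, L. {\it Phys. Rev. A} {\bf 90}, 013611 (2014).
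\bibitem{volosniev} Volosniev, A. G., Fedorov, D. V., Jensen, A. S., Valiente, M. \& Zinner, N. T. {\it Nat. Commun.} {\bf 5}, 5300 (2014).
\bibitem{levinsen} Levinsen, J., Massignan, P., Bruun, G. M. \& Parish, M. M. {\it Sci. Adv.} {\bf 1}, e1500197 (2015).
\bibitem{yangpu} Yang, L. \& Pu, H. {\it Phys. Rev. A} {\bf 94}, 033614 (2016).
\bibitem{review} Yang, L., Alam, S. S. \& Pu, H. arXiv:2208.01199 (2022).
\bibitem{bfz} Barfknecht, R. E., Foerster, A. \& Zinner, N. T. Dynamics of spin and density fluctuations in strongly interacting few-body systems. arXiv:1812.01976 (2018).
\bibitem{castro} Castro-Alvaredo, O. A., Doyon, B. \& Yoshimura, T. {\it Phys. Rev. X} {\bf 6}, 041065 (2016).
\bibitem{bertini} Bertini, B., Collura, M., De Nardis, J. \& Fagotti, M. {\it Phys. Rev. Lett.} {\bf 117}, 207201 (2016).
\bibitem{doyon} Doyon, B. \& Yoshimura, T. {\it SciPost Phys.} {\bf 2}, 014 (2017).
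\bibitem{scopa1} Scopa, S., Calabrese, P. \& Piroli, L. Real-time spin-charge separation in one-dimensional Fermi gases from generalized hydrodynamics. arXiv:2105.12649 (2021).
\bibitem{scopa2} Scopa, S., Calabrese, P. \& Piroli, L. Generalized hydrodynamics of the repulsive spin-$\frac12$ Fermi gas. arXiv:2209.00700 (2022).
\bibitem{scopa3} Scopa, S., Zechmann, P., Knap, M., De Nardis, J. \& Bastianello, A. Generalized hydrodynamics of Bloch oscillations in the absence of a lattice. arXiv:2605.18957 (2026).
\bibitem{gamayun} Gamayun, O. {\it et al.} The impact of the injection protocol on an impurity's stationary state. arXiv:1708.07665 (2017).
\bibitem{astra} Astrakharchik, G. E. \& Brouzos, I. Trapped one-dimensional ideal Fermi gas with a single impurity. arXiv:1303.7007 (2013).
\bibitem{wigner} Wigner, E. P. {\it Phys. Rev.} {\bf 98}, 145 (1955).
\bibitem{lax} Lax, P. D. \& Phillips, R. S. {\it Scattering Theory} (Academic Press, 1967).
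\bibitem{dsy} Doyon, B., Spohn, H. \& Yoshimura, T. {\it Nucl. Phys. B} {\bf 926}, 570 (2018).
\bibitem{lobo} Lobo, C., Recati, A., Giorgini, S. \& Stringari, S. {\it Phys. Rev. Lett.} {\bf 97}, 200403 (2006).
\bibitem{zworski} Zworski, M. {\it Semiclassical Analysis} (American Mathematical Society, 2012).
\bibitem{dimassi} Dimassi, M. \& Sj\"ostrand, J. {\it Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999).
\end{thebibliography}

\end{document}
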